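\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\newtheorem*{corollaryA1}{Corollary A.1}
\newtheorem*{corollaryA2}{Corollary A.2}
\newtheorem*{corollaryD1}{Corollary D.1}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
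\newcommand{\RP}{\mathbb{RP}}
\newcommand{\GG}{\mathbf G}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{\bf Discontinuous $C^1$ actions of groups of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether an action of the rational points of an algebraic group on a closed manifold must come from the real points. Gonen Cohen conjectured that, for $\GG$ absolutely almost simple and simply connected, every homomorphism $\GG(\QQ)\to\Diff^1(M)$ extends continuously to $\GG(\RR)$ up to finite index. We show that this is false for every such $\GG$. The counterexamples can be chosen to preserve volume. They can also be chosen to have derivatives with modulus of continuity $1/|\log t|$. Among the topological conjugates of the projective action of $\SL_2(\QQ)$, the threshold is the Dini condition. In addition, we prove that no $C^1$ action of a countable group with infinite image is locally rigid in class $C^1$, even if bi-Lipschitz conjugacies are allowed.
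\end{abstract}

\section{Introduction}

A theorem of Borel and Tits \cite{BT} says that abstract homomorphisms between simple algebraic groups are, under mild hypotheses, of algebraic origin. For instance, a homomorphism from $\SL_n(\QQ)$ to a simple real algebraic group with Zariski dense image extends to $\SL_n(\RR)$. In the spirit of the Zimmer program, Gonen Cohen \cite{GC} conjectured that the same holds when the target is the group $\Diff^1(M)$ of a closed manifold, with its $C^1$ topology (see Section~\ref{S2} for the statement).

We first disprove this conjecture. By Theorem A, any nontrivial smooth action of a connected Lie group can be conjugated by a homeomorphism so that a given countable dense subgroup still acts by $C^1$ diffeomorphisms, while the derivatives are unbounded near the identity in every finite index subgroup. So the conjecture fails for all the groups to which it refers. Theorem B gives counterexamples that preserve a smooth volume.

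Next we ask how regular a counterexample can be. Theorem C produces examples whose derivatives have a prescribed modulus of continuity, provided that this modulus is weaker than all H\"older moduli and fails the Dini condition. Theorem D shows that, for conjugates of the projective action of $\SL_2(\QQ)$, the Dini condition restores the conjecture.

Finally we turn to local rigidity. Theorem E shows that every $C^1$ action of a countable group with infinite image has continuum many small $C^1$ perturbations which are topologically conjugate to it, and no two of which are bi-Lipschitz conjugate.

The previously known discontinuous actions are actions by homeomorphisms. They were constructed in \cite{GC} for $\SL_n(\QQ)$ on $S^{n-1}$, by refining a blow-up procedure of Bowden and Mann. The evidence for the conjecture given in \cite{GC} concerns higher regularity and low dimension. In particular, it is deduced there from work of Brown, Rodriguez Hertz and Wang \cite{BRW} that for $n\ge3$ and $r>1$, a nontrivial $C^r$ action of $\SL_n(\QQ)$ in dimension $n-1$ is $C^r$ conjugate to a projective one. For volume preserving actions in low dimension, see Morris and Zimmer \cite{MZ}.

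Our examples are limits of smooth conjugates, as in the method of Anosov and Katok \cite{AK}. Spreading a large distortion slowly along an orbit is a familiar device in class $C^1$. It goes back to Denjoy, and it is used for nilpotent groups by Farb and Franks \cite{FF} and for generic diffeomorphisms by Bonatti, Crovisier and Wilkinson \cite{BCW}. Here we spread a homothety over a large ball in an orbit, and cut it off slowly on a logarithmic scale. Homotheties commute with all linear maps, so this needs no assumption on the group or on its Lyapunov exponents. The proof of Theorem D ends with a rescaling argument of the type used by Shub and Sullivan \cite{SS}. For other results on the smoothness of conjugacies on the circle, see \cite{GT,Na}.

The results are stated in Section~\ref{S2}. Section~\ref{S3} contains the basic perturbation and the proof of Theorem A. Theorem B is proved in Section~\ref{S4}, Theorems C and D in Section~\ref{S5}, and Theorem E in Section~\ref{S6}.

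\section{Background and statement of results}\label{S2}

Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension $d\ge1$. A \emph{$C^r$ action} of a countable group $\Gamma$ is a homomorphism $\rho:\Gamma\to\Diff^r(M)$. For a homeomorphism $h$ of $M$ we write
$$\rho^h(\gamma)=h\rho(\gamma)h^{-1}.$$
For $f\in\Diff^1(M)$ we put $\norm{Df}=\max_x\norm{Df_x}$. This is the Lipschitz constant of $f$.

\subsection{Discontinuous actions of dense subgroups}

The following is stated in the introduction of \cite{GC}. There $\Diff^1(M)$ carries the $C^1$ topology, and $\GG(\QQ)$ carries the topology induced from $\GG(\RR)$.

\begin{conjecture}[Gonen Cohen]
Let $\GG$ be an absolutely almost simple, simply connected $\QQ$-group. Every homomorphism $\alpha:\GG(\QQ)\to\Diff^1(M)$ extends, up to finite index, to a continuous homomorphism $\GG(\RR)\to\Diff^1(M)$. In particular, $\alpha$ is continuous up to finite index.
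\end{conjecture}

For such $\GG$, the Lie group $G=\GG(\RR)$ is connected and $\Gamma=\GG(\QQ)$ is dense in it \cite[Chapter 7]{PR}. We use two nontrivial smooth actions of $G$.

\begin{example}\label{Ex1}
A faithful representation $\GG\subset\SL_n$ over $\QQ$ gives the projective actions of $G$ on $S^{n-1}$ and on $\RP^{n-1}$.
\end{example}

\begin{example}\label{Ex2}
By a theorem of Borel \cite{Bo}, $G$ has a cocompact lattice $\Lambda$. The action of $G$ on $G/\Lambda$ preserves a smooth volume.
\end{example}

Now let $G$ be any connected Lie group and let $\Gamma$ be a countable dense subgroup. We call a sequence $\gamma_k\in\Gamma$ \emph{null} if $\gamma_k\to1$ in $G$ and each finite index subgroup of $\Gamma$ contains all but finitely many of its terms. If $\alpha:\Gamma\to\Diff^1(M)$ is continuous on some finite index subgroup, then $\alpha(\gamma_k)\to\id$ in the $C^1$ topology along every null sequence.

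\begin{theoremA}
Let $\rho$ be a nontrivial smooth action of a connected Lie group $G$ on $M$, and let $\Gamma\subset G$ be a countable dense subgroup. There is a homeomorphism $h$ of $M$ such that $\alpha=\rho^h|_\Gamma$ is a $C^1$ action and
$$\norm{D\alpha(\gamma_k)}\to\infty$$
along some null sequence $\gamma_k\in\Gamma$.
\end{theoremA}

\begin{corollaryA1}
The conjecture is false for every absolutely almost simple, simply connected $\QQ$-group. For $\SL_n$, $n\ge2$, it fails on $S^{n-1}$.
\end{corollaryA1}

\begin{corollaryA2}
For $h$ as in Theorem A, the set of $g\in G$ for which $\rho^h(g)$ is Lipschitz is meager and has Haar measure zero.
\end{corollaryA2}

By Example~\ref{Ex2}, the next theorem also applies to every $\GG$ in the conjecture.

\begin{theoremB}
In the setting of Theorem A, suppose that $\rho$ preserves a smooth volume. Then there are a volume preserving $C^1$ action $\alpha$ of $\Gamma$ on $M\times\TT^2$ and a null sequence $\gamma_k$ such that $\alpha(\gamma_k)$ does not tend to $\id$ in the $C^1$ topology.
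\end{theoremB}

\begin{remark}
All our examples do extend to continuous homomorphisms $G\to\Homeo(M)$. We make no claim about the weaker form of the conjecture that asks only for such an extension, nor about general actions with H\"older derivatives.
\end{remark}

\subsection{Modulus of continuity of the derivative}

A \emph{modulus} is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(t)\,dt/t<\infty$. We call it \emph{weak} if $t^b/\omega(t)\to0$ as $t\to0$ for every $b>0$. A $C^1$ action is $C^{1,\omega}$ if, in charts, the derivative of each element has modulus of continuity bounded by a multiple of $\omega$. The multiple may depend on the element.

\begin{theoremC}
Let $\rho$ be one of the actions in Example~\ref{Ex1}, let $\Gamma=\GG(\QQ)$, and let $\omega$ be a weak modulus that is not Dini. Then the action $\alpha$ in Theorem A can be chosen to be $C^{1,\omega}$.
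\end{theoremC}

\begin{theoremD}
Let $\rho$ be the projective action of $\SL_2(\QQ)$ on $\RP^1$ and let $\omega$ be a Dini modulus. If $h$ is a homeomorphism such that $\rho^h$ is a $C^{1,\omega}$ action, then $h$ is a $C^1$ diffeomorphism.
\end{theoremD}

Together these two theorems give the following.

\begin{corollaryD1}
Let $\omega$ be a weak modulus. The conclusion of the conjecture holds for all $C^{1,\omega}$ actions of $\SL_2(\QQ)$ that are topologically conjugate to the projective action on $\RP^1$ if and only if $\omega$ is Dini. For $\omega(t)=|\log t|^{-b}$ near $0$, the condition is $b>1$.
\end{corollaryD1}

\begin{question}
Does Theorem D hold for $\SL_n(\QQ)$ acting on $\RP^{n-1}$ when $n\ge3$?
\end{question}

\subsection{Failure of local rigidity}

Many actions of large groups are locally rigid under sufficiently smooth perturbations; see for example Fisher and Margulis \cite{FM}. In class $C^1$ the situation is different.

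\begin{theoremE}
Let $\rho$ be a $C^1$ action of a countable group $\Gamma$ on $M$ with infinite image. Every neighborhood of $\rho$ in $\Diff^1(M)^\Gamma$ contains continuum many actions which are topologically conjugate to $\rho$, and no two of which are conjugate by a bi-Lipschitz homeomorphism.
\end{theoremE}

\section{Slow homotheties: Proof of Theorem A and its corollaries}\label{S3}

\subsection{Some notation}

Let $B(r)$ be the closed ball of radius $r$ about $0$ in $\RR^d$. Fix finitely many smooth embeddings $\theta_i:B(3)\to M$ such that the sets $\theta_i(B(1))$ cover $M$. For each $y\in M$ choose $i$ and $v_y\in B(1)$ with $\theta_i(v_y)=y$, and put $\theta_y(v)=\theta_i(v_y+v)$ for $v\in B(1)$. The charts $\theta_y$ are uniformly bi-Lipschitz. They and their inverses have uniformly bounded derivatives of each order.

We embed $M$ in some $\RR^m$ and regard diffeomorphisms as maps into $\RR^m$. For $F:M\to\RR^m$ and $j=1,2$, let $\norm F_j$ be the largest $C^j$ norm of the maps $F\circ\theta_i$ on $B(2)$. The norm $\norm F_{1,\omega}$ is the sum of $\norm F_1$ and
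$$\max_i\ \sup_{v\ne v'\in B(2)}\frac{\norm{D(F\circ\theta_i)_v-D(F\circ\theta_i)_{v'}}}{\omega(|v-v'|)}.$$

The letter $S$ denotes a finite symmetric subset of $\Gamma$ containing $1$. It need not generate $\Gamma$. Given an action $\rho$ and a point $p$, we put $O_n=\rho(S^n)p$. A set is \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$.

A diffeomorphism is \emph{$\eta$-thin} if it moves every point by less than $\eta$, and its support is covered by finitely many closed sets whose diameters add up to less than $\eta$. Such a support contains no compact connected set of diameter at least $\eta$.

\subsection{The perturbation}

Fix a smooth function $\chi:\RR\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. For $0<r\le1$, $N\ge1$ and $\tau\ge0$, define on $\RR^d$
$$\beta(v)=\chi\Big(\frac1N\log\frac r{|v|}\Big),\qquad H_\tau(v)=e^{-\tau\beta(v)}v,$$
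where $\beta(0)=1$. The map $H_\tau$ is radial, with positive radial derivative. It equals $e^{-\tau}\Id$ on $B(re^{-N})$ and the identity outside $B(r)$. So it is a smooth diffeomorphism. Since $\norm{D\beta_v}\le2/(N|v|)$, we have
\begin{equation}\label{DH}
(DH_\tau)_v=e^{-\tau\beta(v)}(\Id+E),\qquad \norm E\le2\tau/N.
\end{equation}

\begin{lemma}\label{local}
For every $L\ge1$ there is $C$ with the following property. Let $a\ge0$ and $N\ge\max\{1,Ca\}$, and let $\tau,\tau'\in[0,a]$ satisfy $|\tau-\tau'|\le a/N$. Let $R\ge r$, and let $f:B(R)\to\RR^d$ be a $C^1$ map with
$$\norm{Df_v}\le L,\qquad L^{-1}|v|\le|f(v)|\le L|v|.$$
Then $\tilde f=H_{\tau'}\circ f\circ H_\tau^{-1}$ satisfies, for all $x\in B(R)$,
$$\norm{D\tilde f_x-Df_x}\le\frac{Ca}N+\sup_{v,v'\in B(r)}\norm{Df_v-Df_{v'}}.$$
\end{lemma}

\begin{proof}
Write $x=H_\tau(v)$. By (\ref{DH}),
\begin{equation}\label{chain}
D\tilde f_x=e^{\tau\beta(v)-\tau'\beta(f(v))}\,(\Id+E')\,Df_v\,(\Id+E)^{-1},
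\end{equation}
where $\norm E,\norm{E'}\le2a/N$. The bounds on $|f(v)|$ give $|\beta(f(v))-\beta(v)|\le2(\log L)/N$. So the exponent in (\ref{chain}) has absolute value at most $(1+2\log L)a/N$. For $C$ large this yields $\norm{D\tilde f_x-Df_v}\le Ca/N$. Finally, either $x=v$ or both points lie in $B(r)$.
\end{proof}

For a $C^1$ action $\rho$, $s\in S$ and $y\in M$, put
$$f_{s,y}=\theta_{\rho(s)y}^{-1}\circ\rho(s)\circ\theta_y .$$
These maps fix $0$ and are defined on a ball of uniform size. Let $\mu(r)$ be the supremum, over $s$ and $y$, of the oscillation of $Df_{s,y}$ on $B(r)$. By uniform continuity, $\mu(r)\to0$ as $r\to0$.

\begin{proposition}\label{step}
For every $L$ there is $C=C(M,L)\ge1$ with the following property. Let $\rho$ be a $C^1$ action with $\norm{\rho(s)}_1\le L$ for $s\in S$. Let $p\in M$, $a\ge0$ and $0<r\le1/C$, and let $N\ge\max\{1,Ca\}$ be an integer. Suppose that $O_{N+1}$ is $Cr$-separated. Then there is $\varphi\in\Diff^\infty(M)$ such that:
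\begin{enumerate}
\item[{\rm(i)}] $\varphi(p)=p$ and $D\varphi_p=e^{-a}\Id$;
\item[{\rm(ii)}] $\varphi$ is supported in at most $|S|^N$ disjoint invariant closed sets of diameter at most $Cr$, each containing a point of $O_N$;
\item[{\rm(iii)}] $\norm{\rho^\varphi(s)-\rho(s)}_1\le C\big(a/N+\mu(r)\big)$ for $s\in S$;
\item[{\rm(iv)}] if $\rho$ is $C^\infty$, $a\le1$ and $Q=1+\max_{s\in S}\norm{\rho(s)}_2$, then $\varphi^{-1}$ is $C$-Lipschitz, and for $s\in S$
$$\norm{\rho^\varphi(s)-\rho(s)}_1\le C\Big(\frac aN+rQ\Big),\qquad 1+\norm{\rho^\varphi(s)}_2\le C\Big(\frac{e^N}r+Q\Big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
As $S$ is symmetric, there is $L_1=L_1(M,L)\ge1$ such that every $f_{s,y}$ is defined on $B(1/L_1)$ and satisfies there the bounds of Lemma~\ref{local} with constant $L_1$. For $C$ large we have $L_1^2r\le1$, and the sets $\theta_y(B(L_1^2r))$, $y\in O_{N+1}$, are pairwise disjoint.

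For $y\in O_{N+1}$ let $n(y)$ be the least $n\ge0$ with $y\in O_n$, and put
$$\tau(y)=a\max\{0,\,1-n(y)/N\}.$$
Then $\tau(p)=a$, the function $\tau$ vanishes outside $O_{N-1}$, and
\begin{equation}\label{slow}
|\tau(\rho(s)y)-\tau(y)|\le a/N\qquad(y\in O_N,\ s\in S).
\end{equation}
Let $\varphi=\theta_y\circ H_{\tau(y)}\circ\theta_y^{-1}$ on $\theta_y(B(r))$ for $y\in O_{N-1}$, and let $\varphi=\id$ elsewhere. Then (i) and (ii) hold.

Fix $s\in S$ and put $V=\bigcup_{y\in O_N}\theta_y(B(L_1r))$. The closed set $V$ contains both the support of $\varphi$ and its preimage under $\rho(s)$. So $\rho^\varphi(s)=\rho(s)$ outside $V$.

Let $y\in O_N$ and $y'=\rho(s)y$. The map $H_{\tau(y)}$ preserves $B(L_1r)$, and $f=f_{s,y}$ sends this ball into $B(L_1^2r)$. Hence, in the charts $\theta_y$ and $\theta_{y'}$, the map $\rho^\varphi(s)$ is given on $B(L_1r)$ by
$$\tilde f=H_{\tau(y')}\circ f\circ H_{\tau(y)}^{-1}.$$
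By (\ref{slow}), Lemma~\ref{local} applies and bounds $D\tilde f-Df$. Since $\tilde f(0)=f(0)$, the same bound holds for $\tilde f-f$. The uniform bounds on the charts now give (iii).

Assume the hypotheses of (iv). Then $\mu(r)$ is at most a constant times $rQ$, so the first inequality follows from (iii). By (\ref{DH}), the first derivatives of $H_\tau^{\pm1}$ are uniformly bounded for $\tau\le a$. The second derivative of $H_\tau$ is $O(1/|v|)$ and vanishes on $B(re^{-N})$. So $\norm{\varphi^{\pm1}}_1=O(1)$ and $\norm{\varphi^{\pm1}}_2=O(e^N/r)$. After enlarging $C$, the chain rule gives the second inequality.
\end{proof}

\begin{proposition}\label{C1}
Let $\rho$ be a $C^1$ action, and let $S$, $a>0$ and $\e>0$ be given. There is $N$ such that, for every $p\in M$ and $\eta>0$, there is an $\eta$-thin $\varphi\in\Diff^\infty(M)$, supported in the $\eta$-neighborhood of $O_N$, with
$$\varphi(p)=p,\qquad D\varphi_p=e^{-a}\Id,\qquad \norm{\rho^\varphi(s)-\rho(s)}_1<\e\quad(s\in S).$$
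\end{proposition}

\begin{proof}
In Proposition~\ref{step}, choose $N\ge Ca$ with $Ca/N<\e/2$. This choice does not depend on $p$. Since $O_{N+1}$ is finite, every sufficiently small $r$ gives the required $\varphi$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem A]
As $G$ is connected and acts nontrivially, there are $X$ in its Lie algebra and $p\in M$ such that the vector field induced by $X$ does not vanish at $p$. We construct smooth diffeomorphisms $h_k$ fixing $p$, smooth actions $\rho_k=\rho^{h_k}$ of $G$, and elements $\gamma_k\in\Gamma$. Start with $h_0=\id$, and suppose that step $k-1$ is complete.

Take $S_k$ containing $\gamma_1,\dots,\gamma_{k-1}$ and the first $k$ elements of a fixed enumeration of $\Gamma$. Take an open neighborhood $U_k$ of $1$ in $G$, of diameter less than $1/k$ in a fixed metric, such that
\begin{equation}\label{Uk}
\norm{\rho_{k-1}(g)-\id}_1<1/k\qquad(g\in U_k).
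\end{equation}
Choose $t_k>0$ with $\exp(tX)\in U_k$ for $0\le t\le t_k$. The path $\rho_{k-1}(\exp tX)p$, $0\le t\le t_k$, is not constant. Choose $\eta_k>0$ smaller than its diameter, than $2^{-k}$, and than $2^{-k}/\norm{Dh_{k-1}^{-1}}$.

Proposition~\ref{C1} gives an $\eta_k$-thin $\varphi_k$ that fixes $p$ and satisfies
\begin{equation}\label{phik}
(D\varphi_k)_p=e^{-a}\Id\ \text{ with }a\ge k,\qquad
\norm{\rho_{k-1}^{\varphi_k}(s)-\rho_{k-1}(s)}_1<2^{-k}\quad(s\in S_k).
\end{equation}
Put $h_k=\varphi_kh_{k-1}$.

By thinness, the path above is not contained in the support of $\varphi_k$. Hence the open set
$$\{g\in G:\ g^{k!}\in U_k,\ \ \rho_{k-1}(g^{k!})p\notin\operatorname{supp}\varphi_k\}$$
contains $\exp(tX/k!)$ for some $t$. So it contains some $g\in\Gamma$, and we put $\gamma_k=g^{k!}$. Since $\varphi_k$ is the identity near $\rho_{k-1}(\gamma_k)p$, we have
\begin{equation}\label{jump}
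D\rho_k(\gamma_k)_p=D\rho_{k-1}(\gamma_k)_p\circ(D\varphi_k)_p^{-1}.
\end{equation}
This completes step $k$.

A $k!$-th power lies in every subgroup of index at most $k$, so the sequence $\gamma_k$ is null. By the choice of $\eta_k$, both $h_k$ and $h_k^{-1}$ converge uniformly. Thus $h=\lim h_k$ is a homeomorphism, and $\rho_k(\gamma)\to\alpha(\gamma)=\rho^h(\gamma)$ uniformly.

Each $\gamma\in\Gamma$ lies in $S_k$ for all large $k$, so by (\ref{phik}) this convergence holds in the norm $\norm\cdot_1$. The same is true for $\gamma^{-1}$. Therefore $\alpha(\gamma)\in\Diff^1(M)$.

Finally, $\gamma_k\in S_j$ for all $j>k$, so
\begin{equation}\label{tail}
\norm{\alpha(\gamma_k)-\rho_k(\gamma_k)}_1\le2^{-k}.
\end{equation}
By (\ref{Uk}), (\ref{phik}) and (\ref{jump}), we have $\norm{D\rho_k(\gamma_k)_p}\ge e^k/2$ for large $k$. Hence $\norm{D\alpha(\gamma_k)}\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary A.1]
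Apply Theorem A to Example~\ref{Ex1}. The action obtained is not continuous on any finite index subgroup of $\GG(\QQ)$.
\end{proof}

\begin{proof}[Proof of Corollary A.2]
The set $A_n$ of those $g$ for which $\rho^h(g)$ is $n$-Lipschitz is closed. Suppose that it has interior. Then it contains $\gamma U$ for some $\gamma\in\Gamma$ and some neighborhood $U$ of $1$. So $\norm{D\alpha(\gamma_k)}\le n\norm{D\alpha(\gamma^{-1})}$ for large $k$, which is impossible. Thus every $A_n$ is nowhere dense.

If $A_n$ had positive Haar measure, then $A_nA_n\subset A_{n^2}$ would have interior by the Steinhaus--Weil theorem. So every $A_n$ has measure zero.
\end{proof}

\section{Invariant volume: Proof of Theorem B}\label{S4}

We replace homotheties by rotations. Let $G$ act on $M\times\TT^2$ by $\rho$ on the first factor and trivially on the second, and denote this action again by $\rho$.

Choose the $\theta_i$ to be restrictions of product charts. On $M$ we use charts in which the volume is a constant multiple of Lebesgue measure. On $\TT^2$ we use charts $v\mapsto z+cv$, with one small constant $c$. Then every $f_{s,y}$ has the form $f_0\times\id$. So its derivative commutes with the infinitesimal rotation $J$ of the last two coordinates.

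\begin{lemma}\label{rot}
For this product action and $a=\pi$, Proposition~\ref{C1} holds with $\varphi$ volume preserving and with $D\varphi_p=\Id\oplus(-\Id)$ in place of $e^{-a}\Id$.
\end{lemma}

\begin{proof}
Use $H_\tau(v)=e^{-\tau\beta(v)J}v$. This smooth diffeomorphism acts on each sphere about $0$ by a rotation, so it preserves Lebesgue measure. Its derivative is $e^{-\tau\beta(v)J}(\Id+E)$ with $\norm E\le2\tau/N$. Formula (\ref{chain}) becomes
$$D\tilde f_x=e^{(\tau\beta(v)-\tau'\beta(f(v)))J}\;P^{-1}(\Id+E')\,Df_v\,(\Id+E)^{-1}P,\qquad P=e^{\tau\beta(v)J}.$$
The matrix $P$ is orthogonal and commutes with $Df_v$. So the estimate of Lemma~\ref{local} still holds. The proofs of Proposition~\ref{step}(ii), (iii) and of Proposition~\ref{C1} are unchanged. The derivative at $p$ is now $e^{-\pi J}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We follow the proof of Theorem A. At step $k$, take $\varphi$ from Lemma~\ref{rot} and put $\varphi_k=h_{k-1}\varphi h_{k-1}^{-1}$. Conjugation by the fixed smooth diffeomorphism $h_{k-1}$ is continuous in the $C^1$ topology. So, if $\e$ and $\eta$ are small enough, $\varphi_k$ is $\eta_k$-thin and satisfies the second condition in (\ref{phik}). All the $h_k$ preserve volume, and hence so does the limit $C^1$ action $\alpha$.

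The map $(D\varphi_k)_p$ has a unit eigenvector $u_k$ with eigenvalue $-1$. By (\ref{Uk}), (\ref{jump}) and (\ref{tail}), we have $D\alpha(\gamma_k)_pu_k+u_k\to0$ in $\RR^m$. So $\alpha(\gamma_k)$ does not tend to $\id$ in the $C^1$ topology.
\end{proof}

\section{The Dini condition: Proof of Theorems C \& D}\label{S5}

\subsection{Moduli that are not Dini}

When the orbit of $p$ is exponentially separated, Proposition~\ref{step} gives a homothety of ratio $e^{-a}$ at the cost of an error $a/N$ on the scale $e^{-O(N)}$. We add up such steps over many scales. The failure of the Dini condition allows the sum of the amplitudes $a$ to diverge.

\begin{lemma}\label{sep}
In Example~\ref{Ex1}, let $p$ be represented by an integer vector. For every $S\subset\GG(\QQ)$ there is $\kappa>0$ such that $O_N$ is $e^{-\kappa N}$-separated for all $N\ge1$.
\end{lemma}

\begin{proof}
Clear denominators in the matrices of $S$. We find $T>1$ such that each point of $O_N$ is represented by an integer vector of length at most $T^N$. If two such vectors $y,y'$ are not proportional, the sine of their angle is
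$$\frac{|y\wedge y'|}{|y|\,|y'|}\ge T^{-2N}.$$
Proportional vectors represent equal or antipodal points.
\end{proof}

\begin{proposition}\label{omega}
Let $\omega$ be a weak modulus that is not Dini. Let $\rho$ be a $C^\infty$ action, and let $S$, $p$ and $\kappa>0$ be such that $O_N$ is $e^{-\kappa N}$-separated for all $N\ge1$. For all $A,\e,\eta>0$ there is an $\eta$-thin $\varphi\in\Diff^\infty(M)$ fixing $p$ such that
$$D\varphi_p=e^{-a}\Id\ \text{ with }a\ge A,\qquad\norm{\rho^\varphi(s)-\rho(s)}_{1,\omega}<\e\quad(s\in S).$$
\end{proposition}

\begin{proof}
(1) \emph{Choice of scales and amplitudes.} Let $L=1+\max_{s\in S}\norm{\rho(s)}_1$, and let $C=C(M,L)$ be given by Proposition~\ref{step}. Put $K=2\kappa+\log|S|+\log(2C)+2$ and, for $j\ge0$,
$$N_j=4^j,\qquad r_j=e^{-KN_j},\qquad\delta_j=e^{-4KN_j},\qquad w_j=\omega(\delta_j).$$
Since $\int_{\delta_{j+1}}^{\delta_j}\omega(t)\,dt/t\le12KN_jw_j$, we have $\sum_jN_jw_j=\infty$. As $w_j$ decreases to $0$,
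$$\sum_jN_jw_j=\sum_k(w_k-w_{k+1})\sum_{j\le k}N_j\le\frac43\sum_kN_k(w_k-w_{k+1}).$$
Let $\e'>0$ be a small number, to be fixed in part (3), and put
$$a_j=\min\{1,\ \e'N_j(w_j-w_{j+1})\}.$$
Then $\sum_ja_j=\infty$. We take $j_0$ large, subject to finitely many conditions below, and then take $j_1$ with $\sum_{j=j_0}^{j_1}a_j\ge A$. None of the conditions on $j_0$ involves $j_1$.

\smallskip
(2) \emph{The iteration.} Put $\rho_{j_0-1}=\rho$. For $j_0\le j\le j_1$, let $\varphi_j$ be given by Proposition~\ref{step} for the action $\rho_{j-1}$, the point $p$ and the parameters $a_j,N_j,r_j$. Put
$$\rho_j=\rho_{j-1}^{\varphi_j},\qquad Q_j=1+\max_{s\in S}\norm{\rho_j(s)}_2,\qquad F_j(s)=\rho_j(s)-\rho_{j-1}(s).$$
We show by induction that this is possible, and that for $s\in S$
\begin{gather}
\norm{\rho_j(s)}_1\le L,\qquad Q_j\le e^{2KN_j}=\delta_j^{-1/2},\label{ind1}\\
\norm{F_j(s)}_1\le C\big(\e'(w_j-w_{j+1})+e^{-N_j}\big).\label{ind2}
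\end{gather}
For $j_0$ large, (\ref{ind1}) holds at $j=j_0-1$, and $N_j\ge C$ for $j\ge j_0$. Also $r_j\le1/C$.

Suppose that the steps before $j$ are done. The set $O_{N_j+1}$ for $\rho_{j-1}$ is the image of the corresponding set for $\rho$ under $\varphi_{j-1}\cdots\varphi_{j_0}$. Since $j+1\le N_j$, its points are separated by at least
$$C^{-j}e^{-2\kappa N_j}\ge Ce^{-(\log C+2\kappa)N_j}\ge Cr_j.$$
So Proposition~\ref{step} applies. We have $r_jQ_{j-1}\le e^{-KN_j/2}\le e^{-N_j}$. Part (iv) of that proposition therefore gives (\ref{ind2}), and also
$$Q_j\le2Ce^{(K+1)N_j}\le e^{2KN_j}.$$
The right sides of (\ref{ind2}) add up to at most $C(\e'w_{j_0}+2e^{-N_{j_0}})$. For $j_0$ large this is less than $\min\{1,\e/2\}$. This gives the first bound in (\ref{ind1}) and completes the induction.

Put $\varphi=\varphi_{j_1}\cdots\varphi_{j_0}$. It fixes $p$ and has the required derivative there. Since $|S|^{N_j}Cr_j\le e^{-N_j}$, it is $\eta$-thin for $j_0$ large. Moreover $\norm{\rho^\varphi(s)-\rho(s)}_1<\e/2$.

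\smallskip
(3) \emph{The modulus of continuity.} As $\omega$ is weak, we may require that
$$t^{1/(4K)}\le\e'\omega(t)\qquad(0<t\le\delta_{j_0}).$$
Take two points at distance $\delta>0$ in one of the charts. We estimate the difference between the derivatives of $\rho^\varphi(s)-\rho(s)=\sum_jF_j(s)$ at these points.

Indices with $\delta_j\ge\delta$ occur only if $\delta\le\delta_{j_0}$. For them we use $\norm{F_j(s)}_2\le2\delta_j^{-1/2}$. The numbers $\delta_j^{-1/2}$ at least double at each step. So these indices contribute at most a constant times
$$\delta\cdot\delta^{-1/2}\le\e'\omega(\delta).$$

Let $l\ge j_0$ be the first index with $\delta_l<\delta$. By (\ref{ind2}), the indices $j\ge l$ contribute at most
$$2C\big(\e'w_l+2e^{-N_l}\big)=2C\big(\e'\omega(\delta_l)+2\delta_l^{1/(4K)}\big)\le6C\e'\omega(\delta).$$
So the total is at most $C'\e'\omega(\delta)$, where $C'$ depends only on $M$ and $L$. It remains to take $\e'<\e/(2C')$.
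\end{proof}

\begin{proof}[Proof of Theorem C]
In the proof of Theorem A, the condition on $p$ is open. So we may take $p$ to be represented by an integer vector. The action $\rho_{k-1}$ is conjugate to $\rho$ by a smooth diffeomorphism fixing $p$. Hence it satisfies the conclusion of Lemma~\ref{sep} for $S_k$, with some $\kappa$.

We may therefore obtain $\varphi_k$ from Proposition~\ref{omega}. Then (\ref{phik}) holds in the norm $\norm\cdot_{1,\omega}$. For each $\gamma\in\Gamma$, the sequence $\rho_k(\gamma)$ is Cauchy in this complete norm, so $\alpha(\gamma)$ is $C^{1,\omega}$.
\end{proof}

\subsection{Dini moduli}

\begin{proof}[Proof of Theorem D]
Write $\RP^1=\RR\cup\{\infty\}$ and $I=[0,1]$. Identify $I'=h(I)$ with an interval by arc length, so that $h$ is increasing on $I$. The maps $f_j(t)=(t+j)/4$, $0\le j\le3$, and all rational translations belong to $\rho(\SL_2(\QQ))$. For a word $w$ of length $n$ in the letters $0,\dots,3$, let $f_w$ be the corresponding composition, and put $g_w=hf_wh^{-1}$. The $4^n$ intervals $g_w(I')$ tile $I'$. Their maximal length $\ell_n$ tends to $0$, because $h$ is uniformly continuous.

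\smallskip
\noindent{\bf Claim 1.} There is $C$ such that $C^{-1}\le4^ng_w'\le C$ on $I'$, for all $n$ and all words $w$ of length $n$.

By the chain rule, the oscillation of $\log g_w'$ on $I'$ is at most
$$D_n=C_1\sum_{i<n}\omega(\ell_i)=o(n).$$
The map $f_w$ has a rational fixed point in $I$, and it is conjugate to $f_0^n$ by a rational translation. So $g_w$ is conjugate to $g_0^n$ by a $C^1$ diffeomorphism. Its derivative at its fixed point in $I'$ is therefore $\lambda^n$, where $\lambda=g_0'(h(0))$. Hence
$$|\log g_w'-n\log\lambda|\le D_n\quad\text{on }I'.$$
Summing the lengths of the tiles gives $|n\log(4\lambda)|\le D_n$. So $\lambda=1/4$, and then $\ell_n=O(3^{-n})$. By the Dini condition $D_n$ is bounded, which proves the claim.

\smallskip
\noindent{\bf Claim 2.} The map $h:I\to I'$ is a $C^1$ diffeomorphism.

By Claim 1, $h$ changes the lengths of all $4$-adic intervals by bounded factors. So it is bi-Lipschitz on $I$, and it has a derivative $c>0$ at some $t_0\in(0,1)$. Choose words $w_n$ of length $n$ with $t_0\in f_{w_n}(I)$, and put
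$$\Psi_n(x)=4^n\big(g_{w_n}(x)-g_{w_n}(h(0))\big)\qquad(x\in I').$$
By Claim 1, the functions $\log\Psi_n'$ are uniformly bounded, and
$$|\log\Psi_n'(x)-\log\Psi_n'(y)|\le C_1\sum_{i\ge0}\omega\big(C4^{-i}|x-y|\big).$$
By the Dini condition, the right side tends to $0$ with $|x-y|$. So a subsequence of $\Psi_n$ converges in $C^1$ to a map $\Psi$ with $\Psi'>0$. On the other hand, differentiability at $t_0$ gives
$$\Psi_n(h(t))=4^n\big(h(f_{w_n}(t))-h(f_{w_n}(0))\big)\to ct .$$
Thus $h(t)=\Psi^{-1}(ct)$ on $I$, as claimed.

\smallskip
The images of $(0,1)$ under $\SL_2(\QQ)$ cover $\RP^1$, and $h=\rho^h(\gamma)\,h\,\rho(\gamma)^{-1}$ for every $\gamma$. So $h$ is $C^1$ with nonzero derivative everywhere.
\end{proof}

\section{Local flexibility: Proof of Theorem E}\label{S6}

\begin{lemma}\label{far}
Let $\alpha$ be a $C^1$ action of $\Gamma$ with infinite image. There is $c>0$ such that, for every finite $F\subset\Gamma$, there are $\gamma\in\Gamma$ and $p\in M$ with
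$$\alpha(\gamma)p\notin\alpha(F)p,\qquad\norm{D\alpha(\gamma)_p}\ge c\norm{D\alpha(\gamma)}.$$
\end{lemma}

\begin{proof}
Suppose first that the norms $\norm{D\alpha(\gamma)}$ are unbounded. Choose $\gamma$ with $\norm{D\alpha(\gamma)}>2\norm{D\alpha(\gamma')}$ for all $\gamma'\in F$. Let $V$ be the nonempty open set of points $x$ with $\norm{D\alpha(\gamma)_x}>\frac12\norm{D\alpha(\gamma)}$. For $\gamma'\in F$, the closed set on which $\alpha(\gamma)$ and $\alpha(\gamma')$ agree has no interior in $V$. So some $p\in V$ avoids all these sets, and we can take $c=1/2$.

Suppose now that the norms are bounded by $C$. Then the inequality holds for all $\gamma$ and $p$, with $c=C^{-2}$. So it suffices to show that the cardinalities of the orbits are not bounded by an integer.

Assume that they are, and let $x$ have an orbit of maximal size $n$, say $\{\alpha(\gamma_i)x:1\le i\le n\}$ with $\gamma_1=1$. For $y$ near $x$ the points $\alpha(\gamma_i)y$ are distinct, so they form the whole orbit of $y$. Hence any $\alpha(\gamma)$ that fixes $x$ is the identity near $x$. It also satisfies $\alpha(\gamma)^{n!}=\id$. By Newman's theorem \cite{Ne}, a periodic homeomorphism of a connected manifold that fixes a nonempty open set is the identity. So the stabilizer of $x$ acts trivially and $\alpha(\Gamma)$ is finite, a contradiction.
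\end{proof}

\begin{proof}[Proof of Theorem E]
Let $\mathcal X$ be the set of homeomorphisms $h$ such that $\rho^h$ is a $C^1$ action. The map $h\mapsto(h,\rho^h)$ identifies $\mathcal X$ with a closed subset of $\Homeo(M)\times\Diff^1(M)^\Gamma$. So $\mathcal X$ is a Polish space containing $\id$. Put $\ell_h(\gamma)=\log\norm{D\rho^h(\gamma)}$ and
$$W_k=\{(h,h')\in\mathcal X^2:\ |\ell_h(\gamma)-\ell_{h'}(\gamma)|>k\ \text{ for some }\gamma\in\Gamma\}.$$
Each $W_k$ is open. If $(h,h')\in\bigcap_kW_k$, then $\rho^h$ and $\rho^{h'}$ are not bi-Lipschitz conjugate, since such a conjugacy changes Lipschitz constants by a bounded factor.

We show that $W_k$ is dense. Let $(h,h')\notin W_k$, and let $S$ and $\e>0$ be given. Put $\alpha=\rho^h$, let $c$ be given by Lemma~\ref{far}, and choose $a>0$ with $ce^a>e^{2k}$. Let $N$ be given by Proposition~\ref{C1} for $\alpha$, $S$, $a$ and $\e$. Apply Lemma~\ref{far} with $F=S^N$ to obtain $\gamma$ and $p$.

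Now take $\eta<\e$ smaller than half the distance from $\alpha(\gamma)p$ to $\alpha(S^N)p$, and let $\varphi$ be the diffeomorphism from Proposition~\ref{C1}. It is the identity near $\alpha(\gamma)p$. Therefore $D\alpha^\varphi(\gamma)_p=e^aD\alpha(\gamma)_p$, and
$$\ell_{\varphi h}(\gamma)>\ell_h(\gamma)+2k\ge\ell_{h'}(\gamma)+k.$$
Thus $(\varphi h,h')\in W_k$. Since $S$ and $\e$ are arbitrary, $\varphi h$ can be taken in any neighborhood of $h$ in $\mathcal X$. This proves density.

As $W_1$ is dense and misses the diagonal, $\mathcal X$ has no isolated points. By Mycielski's theorem \cite[Theorem 19.1]{Ke}, if $\mathcal U$ is a nonempty Polish space without isolated points and $W\subset\mathcal U^2$ is comeager, then $\mathcal U$ contains a Cantor set all of whose pairs of distinct points lie in $W$. We apply this to an arbitrary open neighborhood $\mathcal U$ of $\id$ in $\mathcal X$ and to $W=\mathcal U^2\cap\bigcap_kW_k$. The theorem follows.
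\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970).

\bibitem{BCW} C. Bonatti, S. Crovisier and A. Wilkinson, The $C^1$ generic diffeomorphism has trivial centralizer, \emph{Publ. Math. IH\'ES} 109 (2009).

\bibitem{Bo} A. Borel, Compact Clifford--Klein forms of symmetric spaces, \emph{Topology} 2 (1963).

\bibitem{BT} A. Borel and J. Tits, Homomorphismes ``abstraits'' de groupes alg\'ebriques simples, \emph{Ann. of Math.} 97 (1973).

\bibitem{BRW} A. Brown, F. Rodriguez Hertz and Z. Wang, Boundary actions by higher-rank lattices: classification and embedding in low dimensions, local rigidity, smooth factors, and $C^0$-rigidity, preprint, 2024.

\bibitem{FF} B. Farb and J. Franks, Groups of homeomorphisms of one-manifolds III: nilpotent subgroups, \emph{Ergodic Theory Dynam. Systems} 23 (2003).

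\bibitem{FM} D. Fisher and G. Margulis, Almost isometric actions, property (T), and local rigidity, \emph{Invent. Math.} 162 (2005).

\bibitem{GT} \'E. Ghys and T. Tsuboi, Diff\'erentiabilit\'e des conjugaisons entre syst\`emes dynamiques de dimension 1, \emph{Ann. Inst. Fourier} 38 (1988).

\bibitem{GC} S. Gonen Cohen, Discontinuous actions of rational special linear groups on manifolds, arXiv:2610.15653.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MZ} D. W. Morris and R. J. Zimmer, $\SL(n,\QQ)$ has no volume-preserving actions on $(n-1)$-dimensional compact manifolds, preprint, 2012.

\bibitem{Na} A. Navas, Three remarks on one dimensional bi-Lipschitz conjugacies, preprint, 2007.

\bibitem{Ne} M. H. A. Newman, A theorem on periodic transformations of spaces, \emph{Quart. J. Math.} 2 (1931).

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

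\bibitem{SS} M. Shub and D. Sullivan, Expanding endomorphisms of the circle revisited, \emph{Ergodic Theory Dynam. Systems} 5 (1985).

\end{thebibliography}

\end{document}
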